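\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Kinetic gases in spherical and rotating modified dispersion relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A static, spherically symmetric collisionless gas in a modified dispersion relation of the same symmetry is known to be described by a function of three constants of motion. We remove first the symmetry of the gas, and then the spherical symmetry of the dispersion relation. For analytic, static, spherically symmetric dispersion relations we give a necessary and sufficient condition for every gas to relax to its orbit average. We prove this condition for a general class of isotropic modifications of Schwarzschild spacetime, including the $\kappa$-Poincar\'e model with any deformation length. We then show that the $\kappa$-Poincar\'e modification of Kerr spacetime has chaotic orbits and no analytic Carter constant. This holds for every non-zero subextremal spin, every non-zero deformation length and every analytic preferred frame of stationary observers. Every analytic stationary gas is then axially symmetric and depends on only three variables, whereas general relativity allows four.
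\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In the absence of a complete theory of quantum gravity, its possible effects are often described by effective models. Among the most widely used are modified dispersion relations (MDRs), in which the relation between the energy and the momentum of a particle is deformed at a small length scale~\cite{AC,Addazi}. On a curved spacetime, an MDR is a level set of a Hamiltonian on the cotangent bundle~\cite{Barcaroli15}. A prominent example is the $\kappa$-Poincar\'e dispersion relation, which is built from a metric and a preferred frame~\cite{Barcaroli17,Laanemets}.

The matter surrounding a black hole probes these dynamics along many orbits at once, and if it is dilute it can be modeled as a collisionless kinetic gas. In general relativity (GR) such gases are well understood. The general solution of the Liouville equation on Kerr spacetime follows from the Carter constant~\cite{Carter,SZ}, and accretion has been studied for static and rotating black holes~\cite{RS17,MS,MMS}. Rioseco and Sarbach proved that a gas on bound orbits relaxes by phase mixing. They did so for static, spherically symmetric metrics under a determinant condition~\cite{RS20}, and for Kerr spacetime, where they verified this condition in the Keplerian limit~\cite{RS23}. In the Kerr case the stationary gases on bound orbits are the functions of the energy, the axial angular momentum, the mass and the Carter constant. Nonlinear phase mixing near Schwarzschild spacetime is treated in~\cite{Eo}.

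Much less is known for MDRs. The closest earlier work is that of Hohmann~\cite{Hohmann}. Assuming that both the MDR and the gas are static and spherically symmetric, he showed that the distribution function depends only on the energy, the modulus of the angular momentum and the Hamiltonian. He proposed two extensions: gases with less symmetry, and rotating black holes. The second depends on the fate of the Carter constant. For light in a plasma on Kerr spacetime, the separability of the Hamilton--Jacobi equation is characterized in~\cite{PT}, and for tidal couplings a deformed Carter constant polynomial in the momenta is excluded in~\cite{Ramond}. Chaos near perturbed black holes has been studied with the Melnikov method~\cite{BC,PS,Xue}, where the main difficulty is to show that the Melnikov integral does not vanish. We know of no such result for the $\kappa$-Poincar\'e model.

Here we carry out both extensions. For spherical MDRs we treat arbitrary gases, and we prove relaxation without assuming that the modification is small (Theorems~\ref{thm:mix} and~\ref{thm:iso}). For rotating MDRs we prove that the Carter constant is lost, and we determine what this leaves of the stationary gases (Theorems~\ref{thm:chaos} and~\ref{thm:kappa}). The main new step is to continue the Melnikov integral analytically from the unstable to the stable circular orbits. There it develops a logarithmic singularity which is determined by the horizon and does not depend on the preferred frame.

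We fix our notation in section~\ref{sec:mdr}. Section~\ref{sec:gas} treats gases in spherical MDRs, and section~\ref{sec:schw} applies the result to modifications of Schwarzschild spacetime. We introduce rotating MDRs in section~\ref{sec:rot}, study their Melnikov integral in section~\ref{sec:amp} and derive the consequences for gases in section~\ref{sec:stat}. Section~\ref{sec:conclusion} summarizes the results and their limits.

\section{Dispersion relations and preferred frames}\label{sec:mdr}
Particles of mass $m>0$ follow the Hamilton vector field $X_H$ on the mass shell $H(x,p)=-m^2/2$. The distribution function $\phi$ of a collisionless gas obeys the Liouville equation $X_H\phi=0$. We write $E=-p_t$, and call a gas stationary if $\partial_t\phi=0$. Analytic always means real-analytic.

A metric $g$ and a future unit timelike vector field $Z$ define a local energy and a local momentum,
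\begin{equation}
\varepsilon=-Z^\mu p_\mu\,,\qquad k^2=g^{\mu\nu}p_\mu p_\nu+\varepsilon^2\,.
\end{equation}
An MDR is called isotropic if it is a relation $\varepsilon=\varepsilon(k)$. The $\kappa$-Poincar\'e Hamiltonian is~\cite{Barcaroli17}
\begin{equation}\label{eq:kappa}
H_\ell=-\frac{2}{\ell^2}\sinh^2\frac{\ell\varepsilon}{2}+\frac12e^{-\ell\varepsilon}k^2\,,
\end{equation}
where we allow both signs of $\ell$. Its mass shell is a quadratic equation for $e^{\ell\varepsilon}$, whose solution with $\varepsilon>0$ is
\begin{equation}\label{eq:kappaeps}
\varepsilon(k)=\frac1\ell\ln\left(C+\operatorname{sgn}\ell\,\sqrt{C^2-1+\ell^2k^2}\right),\qquad C=1+\frac{\ell^2m^2}{2}\,.
\end{equation}
Since $H_\ell(x,mp)=m^2H_{\ell m}(x,p)$, the orbits of mass $m$ are those of unit mass with $\ell$ replaced by $\ell m$. Expanded in $\ell$, the unit mass shell reads
\begin{equation}\label{eq:kappaexp}
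g^{\mu\nu}p_\mu p_\nu+1=\ell(\varepsilon^3-\varepsilon)+\mathcal O(\ell^2)\,.
\end{equation}

\section{Kinetic gas in a spherically symmetric dispersion relation}\label{sec:gas}
We use the coordinates of~\cite{Hohmann}. These are the radial momentum $P$, the modulus $L>0$ and the direction $(\Theta,\Phi)$ of the angular momentum, and the angle $\Psi$ in the orbital plane. A static, spherically symmetric Hamiltonian has the form $H(r,E,P,L)$, and
\begin{equation}
X_H=-\partial_EH\,\partial_t+\partial_PH\,\partial_r-\partial_rH\,\partial_P+\partial_LH\,\partial_\Psi\,.
\end{equation}
We fix $m$ and assume that $\partial_EH<0$ and that the mass shell is a graph $E=h(r,P,L)$. We take $h$ to be analytic on an open set $D$, with $(\partial_rh,\partial_Ph)\neq0$ almost everywhere. The Liouville equation becomes
\begin{equation}\label{eq:liouville}
\partial_t\phi+\partial_Ph\,\partial_r\phi-\partial_rh\,\partial_P\phi+\partial_Lh\,\partial_\Psi\phi=0
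\end{equation}
on $\Gamma=D\times\mathrm{SO}(3)$, and it preserves $\dd\Gamma=L\sin\Theta\,\dd r\,\dd P\,\dd L\,\dd\Theta\,\dd\Phi\,\dd\Psi$. In the initial value problem, particles which leave $D$ are removed and none enter.

By Sard's theorem, almost every point of $D$ lies on a regular level set of $(h,L)$. Each connected component of such a set is a circle or a properly embedded line. A particle on a line eventually leaves every compact subset of $D$. By dominated convergence, these particles do not contribute at late times to the integral of $\phi$ against a bounded function of compact support.

We call a closed level curve without critical points a \emph{bound orbit}. The bound orbits form a two-dimensional analytic manifold with local coordinates $(E,L)$, whose connected components we call \emph{families}. Let $T$ be the radial period and $\delta\Psi$ the advance of $\Psi$ in this time. The frequencies
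\begin{equation}
\omega_1=2\pi/T\,,\qquad\omega_2=\delta\Psi/T
\end{equation}
are analytic on each family. If $\tau$ is the time elapsed since crossing a local section, the angles
\begin{equation}
q_1=\omega_1\tau\,,\qquad q_2=\Psi-\int_0^\tau(\partial_Lh-\omega_2)\,\dd\tau'
\end{equation}
satisfy $\dot q=\omega$, and $\dd\Gamma=L\omega_1^{-1}\sin\Theta\,\dd E\,\dd L\,\dd\Theta\,\dd\Phi\,\dd^2q$. The general solution on the bound orbits is thus
\begin{equation}
\phi=\phi_0(E,L,\Theta,\Phi,q-\omega t)\,.
\end{equation}
We define $\bar\phi_0$ as the average of $\phi_0$ over $q$ on the bound orbits, and as zero elsewhere.

We call a family \emph{non-degenerate} if $n\cdot\omega$ is non-constant on it for every $n\in\mathbb Z^2\setminus\{0\}$. Suppose that all families are non-degenerate. We follow the Fourier argument of~\cite{Mitchell,RS20}. Both the evolution and the averaging are contractions in $L^1$, so it suffices to consider data $b(E,L,\Theta,\Phi)e^{in\cdot q}$ supported in one chart. For $n\neq0$, integration against a bounded function gives
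\begin{equation}
\int\tilde b(E,L)\,e^{-it\,n\cdot\omega}\,\dd E\,\dd L
\end{equation}
with integrable $\tilde b$. A non-constant analytic function has a non-zero gradient almost everywhere. Hence $n\cdot\omega$ maps $\tilde b\,\dd E\,\dd L$ to an absolutely continuous measure, and the integral tends to zero by the Riemann--Lebesgue lemma.

Conversely, suppose that $n\cdot\omega=c$ is constant on a family. With a cutoff $b(E,L)\ge0$, the function $b\,[1+\cos(n\cdot q-ct)]$ is a solution. Its integral against $b\cos(n\cdot q)$ does not tend to zero. We have therefore shown:

\begin{theorem}\label{thm:mix}
All families are non-degenerate if and only if
\begin{equation}\label{eq:relax}
\lim_{t\to\infty}\int_\Gamma\phi(t)\,\psi\,\dd\Gamma=\int_\Gamma\bar\phi_0\,\psi\,\dd\Gamma
\end{equation}
for every $\phi_0\in L^1(\Gamma)$ and every bounded measurable $\psi$ of compact support.
\end{theorem}

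This also classifies the locally integrable stationary gases in the non-degenerate case. Multiplying such a gas by a cutoff in $(E,L)$ and applying~\eqref{eq:relax} shows that it equals its average on the bound orbits. There it is an arbitrary function $\phi(E,L,\Theta,\Phi)$, where distinct orbits with equal $(E,L)$ are counted separately. On the remaining orbits it may also depend on the value of $\Psi$ at a reference point. Imposing spherical symmetry removes all angles and returns the solution $\phi(E,L,H)$ of~\cite{Hohmann}.

Non-degeneracy can often be read off from the boundary of a family. Suppose that at fixed $L$ its orbits approach a \emph{separatrix}, by which we mean a compact level curve containing finitely many critical points. Suppose also that $\partial_Lh$ takes the same value $\Omega_c$ at all of these points. Then $T\to\infty$, while the time per period spent outside any neighborhood of the critical points stays bounded. Hence $\omega\to(0,\Omega_c)$. If $n\cdot\omega=c$ and two different values of $\Omega_c$ occur, then $n_2=c=0$, and so also $n_1=0$. Thus \emph{a family bounded by two such separatrices with different $\Omega_c$ is non-degenerate.}

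\section{Isotropic modifications of Schwarzschild spacetime}\label{sec:schw}
Let $g$ be the Schwarzschild metric, $f=1-2M/r$, and let $Z$ be the static frame. Then
\begin{equation}
h=\sqrt f\,\varepsilon(k)\,,\qquad k^2=fP^2+L^2/r^2\,.
\end{equation}
We assume that $\varepsilon$ is even and analytic for $|k|<k_{\max}\le\infty$, and that
\begin{equation}\label{eq:hyp}
\varepsilon_0:=\varepsilon(0)>0\,,\qquad\varepsilon''(0)>0\,,\qquad\varepsilon'>0\ \text{ for }k>0\,,\qquad\lim_{k\to k_{\max}}\varepsilon=\infty\,.
\end{equation}
The effective potential $V=\sqrt f\,\varepsilon(L/r)$ may have several wells.

We begin with the circular orbits. With $s(k)=k\varepsilon'/\varepsilon$ we have
\begin{equation}
V'=\frac Vr\left[\frac{M}{r-2M}-s(L/r)\right].
\end{equation}
All circular orbits therefore lie on a single analytic curve parametrized by $k\in(0,k_{\max})$:
\begin{equation}
r=M\frac{1+2s}{s}\,,\qquad f=\frac1{1+2s}\,,\qquad L=kr\,,\qquad\Omega_c=\frac{\sqrt f\,\varepsilon'}{r}\,.
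\end{equation}
Along this curve $\dd E=\Omega_c\,\dd L$. On it we also have $\partial_P^2h=f^{3/2}\varepsilon'/k$ and $V''=Vr^{-2}[ks'-s(1+2s)]$, so that
\begin{equation}\label{eq:epi}
\varrho(k):=\frac{V''\,\partial_P^2h}{\Omega_c^2}=\frac{ks'}{s(1+2s)}-1\,.
\end{equation}
At a minimum of $V$, this is the limit of $\omega_1^2/\omega_2^2$. For $k\to0$, $s$ vanishes quadratically, and so $\varrho\to1$, $L\to\infty$ and $\Omega_c\to0$. In particular $\varrho\not\equiv0$, and neither $\Omega_c$ nor $E$ is constant along the curve.

We discard $L=2Mk_{\max}$. We also discard those $L$ for which $V$ has a degenerate critical point, a critical point at the level $\varepsilon_0$, or two critical points at the same level with different $\Omega_c$. These values form a countable set. For the first two conditions this follows from analyticity in $k$. For the third, the non-degenerate critical points form countably many branches $E_i(L)$ with $E_i'=\Omega_c$, and the values in question are simple zeros of $E_i-E_j$.

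Suppose now that a family is degenerate, $n\cdot\omega=c$ with $n\neq0$. For each remaining value of $L$ in this family, choose an orbit with turning points $r_1<r_2$ and continue it in $E$.
\begin{itemize}
\item When $E$ decreases, the interval $[r_1,r_2]$ shrinks until it contracts to a minimum of $V$ or the orbit reaches a separatrix.
\item When $E$ increases, the interval grows. The energy stays bounded because $V\to\varepsilon_0$ at infinity. The point $r_1$ cannot approach the inner boundary of the domain of $V$, where $V$ tends to $0$ or to $\infty$. So either the orbit reaches a separatrix, or $r_2\to\infty$ and $E\to\varepsilon_0$.
\end{itemize}
The function $\Omega_c(k)$ takes each value at most countably often. By the criterion of section~\ref{sec:gas}, separatrices can therefore occur only for countably many $L$. For all other $L$ the orbits extend from a minimum of $V$ to infinity.

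As $r_2\to\infty$, the local momentum stays in a compact subset of $[0,k_{\max})$, because $\varepsilon=E/\sqrt f$ is bounded. Hence $\partial_Ph$ and $r^2\partial_Lh$ are bounded. It follows that $T\to\infty$. The limiting orbit has no critical point, so the time per period spent below any fixed radius stays bounded. Thus $\omega\to0$ and $c=0$.

Since both frequencies are positive, $\omega_1/\omega_2$ is then constant on the family. So $\varrho$ takes one value for uncountably many $k$, and must equal its limit $1$ identically. This gives $\delta\Psi=2\pi$ on the family. Integrating~\eqref{eq:epi} with $\varrho=1$ yields $s/(1+2s)=k^2/(2k_0^2)$ with a constant $k_0$, and hence
\begin{equation}
\varepsilon=\varepsilon_0\,(1-k^2/k_0^2)^{-1/4}\,.
\end{equation}

It remains to exclude this one dispersion relation. From $\dd r/\dd\Psi=r^2fP/L$, its orbits obey
\begin{equation}
\left(\frac{\dd f}{\dd\Psi}\right)^2=f\left[\frac{4M^2k_0^2}{L^2}\left(1-\frac{\varepsilon_0^4}{E^4}f^2\right)-(1-f)^2\right]=\frac{f}{\bar f}\left[\hat f^2-(f-\bar f)^2\right].
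\end{equation}
Here $\bar f\pm\hat f$ are the turning points, and we used that the term linear in $f$ in the first bracket is $2f$. Substituting $f=\bar f+\hat f\cos\alpha$ and applying Jensen's inequality, we find
\begin{equation}
\delta\Psi=2\int_0^\pi\left(1+\frac{\hat f}{\bar f}\cos\alpha\right)^{-1/2}\dd\alpha>2\pi\,,
\end{equation}
which is a contradiction. This proves:

\begin{theorem}\label{thm:iso}
For every isotropic modification of Schwarzschild spacetime satisfying~\eqref{eq:hyp}, all families are non-degenerate. Every integrable gas relaxes according to~\eqref{eq:relax}, and every stationary gas on bound orbits depends only on $E$ and the angular momentum vector.
\end{theorem}

The $\kappa$-Poincar\'e relation~\eqref{eq:kappaeps} satisfies~\eqref{eq:hyp}, with $k_{\max}=\infty$ for $\ell>0$ and $k_{\max}=1/|\ell|$ for $\ell<0$. The theorem thus applies for all $\ell$ and $m$.

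\section{Rotating dispersion relations}\label{sec:rot}
From now on $g$ is the Kerr metric with $0<a<M$; negative $a$ follows by reversing $\varphi$. With $z=\cos\vartheta$,
\begin{equation}
g=-\frac{\Delta\Sigma}{\mathcal A}\dd t^2+\frac{\mathcal A\sin^2\vartheta}{\Sigma}(\dd\varphi-\Omega_0\dd t)^2+\frac\Sigma\Delta\dd r^2+\Sigma\,\dd\vartheta^2\,,
\end{equation}
where $\Sigma=r^2+a^2z^2$, $\Delta=(r-r_+)(r-r_-)=r^2-2Mr+a^2$, $\mathcal A=(r^2+a^2)^2-a^2\Delta\sin^2\vartheta$ and $\Omega_0=2Mar/\mathcal A$. We consider frames of stationary observers,
\begin{equation}\label{eq:frame}
Z=\frac{\partial_t+\Omega\,\partial_\varphi}{N}\,,\qquad N^2=\frac{\Delta\Sigma}{\mathcal A}-\frac{\mathcal A\sin^2\vartheta}{\Sigma}(\Omega-\Omega_0)^2\,.
\end{equation}
We call the frame \emph{admissible} if $\Omega(r,z)$ is analytic for $r\ge r_+$ and $N^2>0$ for $r>r_+$. No reflection symmetry is required. Examples are the observers of zero angular momentum, $\Omega=\Omega_0$, and the Carter observers, $\Omega=a/(r^2+a^2)$. Both become the static frame for $a\to0$.

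We write $J=p_\varphi$, so that $\varepsilon=(E-\Omega J)/N$, and study unit mass shells of the form
\begin{equation}\label{eq:class}
g^{\mu\nu}p_\mu p_\nu+1=\ell\chi(\varepsilon)+\mathcal O(\ell^2)\,.
\end{equation}
Here $\chi$ is analytic on $\mathbb R$, and the remainder is stationary, axially symmetric and analytic in $(x,p,\ell)$. Multiplying by $\Sigma/2$ only changes the parameter along the orbits, which becomes the Mino time $\lambda$~\cite{Mino}. At fixed $(E,J)$, the orbits are then those on the zero level of
\begin{equation}
K_r+K_\vartheta-\frac\ell2F+\mathcal O(\ell^2)\,,\qquad F=\Sigma\,\chi(\varepsilon)\,,
\end{equation}
where~\cite{Carter}
\begin{gather}
2K_r=\Delta p_r^2-\frac R\Delta\,,\qquad 2K_\vartheta=p_\vartheta^2+z^2\left[a^2(1-E^2)+\frac{J^2}{1-z^2}\right],\\
R=\Pi^2-\Delta\left[r^2+(J-aE)^2\right],\qquad\Pi=(r^2+a^2)E-aJ\,.
\end{gather}
For $\ell=0$, the function $Q=2K_\vartheta$ is the Carter constant. Note that $F$ does not depend on $p_r$ or $p_\vartheta$.

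We need the following facts about prograde circular equatorial geodesics~\cite{BPT}. Their energy $E$ and angular momentum $J>0$ are analytic functions of the radius $r_c$, with $\dd E=\Omega_c\,\dd J$ and $E-\Omega_cJ>0$, where $\Omega_c$ is the angular velocity. Also $\Pi(r_c)>0$ and $J-aE>0$. There is a radius $r_I>r_+$ such that the orbits are stable, with $\dd J/\dd r_c>0$, for $r_c>r_I$, and unstable for $r_c<r_I$. We have $E<1$ near and beyond $r_I$, and $E\to1$, $J\to\infty$ for $r_c\to\infty$.

For these values of $(E,J)$, with $u=1/r$ and $u_c=1/r_c$,
\begin{equation}\label{eq:cubic}
u^4R=E^2-1+2Mu-\Upsilon^2u^2+c_3u^3=c_3(u-u_c)^2(u-u_3)\,,
\end{equation}
where
\begin{equation}
c_3=2M(J-aE)^2\,,\qquad\Upsilon^2=J^2+a^2(1-E^2)=c_3(2u_c+u_3)\,.
\end{equation}
The quantity $\Upsilon$ is the frequency of small polar oscillations. The difference $d=u_3-u_c$ is analytic in $r_c$ and has the sign of $r_c-r_I$. For $r_c$ slightly below $r_I$, the equation $\dot u^2=u^4R$ has the homoclinic solution (compare~\cite{LP})
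\begin{equation}\label{eq:homo}
u(\lambda)=u_c+d\operatorname{sech}^2\gamma\lambda\,,\qquad\gamma^2=-c_3d/4\,.
\end{equation}

We now incline this orbit. Since $\partial_E(R/\Delta)=2(r^2+a^2)\Pi/\Delta+2a(J-aE)>0$ at $r_c$, a small increase of $E$ lifts the local minimum of $R/\Delta$ to a small value $Q>0$. The level $K_r=-Q/2$ then contains a hyperbolic fixed point $r_u$ with a homoclinic loop $r_h(\lambda)$, which is even in $\lambda$. The level $K_\vartheta=Q/2$ is an oscillation $z(\tilde\Upsilon\lambda+q)$ with a small amplitude $z_0$ and a frequency $\tilde\Upsilon$ close to $\Upsilon$. Its profile is even and satisfies $z(q+\pi)=-z(q)$ and $z(q)=z_0\cos q+\mathcal O(z_0^3)$.

We use Melnikov's theorem in the following form~\cite{HM,GH}. Under a perturbation $\ell K_1+\mathcal O(\ell^2)$, the product of the fixed point and the oscillation persists as a hyperbolic periodic orbit on the energy surface. If $\int\{K_r,K_1\}\,\dd\lambda$, taken along the unperturbed homoclinic orbit, has a simple zero in $q$, then the stable and unstable manifolds of this periodic orbit intersect transversally for all small $\ell\neq0$.

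In our case this integral is proportional to $\int\dot r_h\,\partial_rF\,\dd\lambda=-\tilde\Upsilon W'(q)$, where
\begin{equation}
W(q)=\int_{-\infty}^\infty\left[F\big(r_h(\lambda),z(\tilde\Upsilon\lambda+q)\big)-F\big(r_u,z(\tilde\Upsilon\lambda+q)\big)\right]\dd\lambda\,.
\end{equation}
The identity holds because the $\lambda$-derivative of the bracket integrates to zero. The function $W$ is even and $2\pi$-periodic, so $W'(0)=W'(\pi)=0$. In $W(q)+W(q+\pi)$ the part of $F$ which is odd in $z$ cancels. Since $r_h-r_u$ decays exponentially, uniformly for small $z_0$, we may expand under the integral and find
\begin{equation}\label{eq:Wpp}
W''(0)+W''(\pi)=-4z_0^2A+o(z_0^2)\,.
\end{equation}
Here
\begin{equation}\label{eq:A}
A(r_c)=\int_{-\infty}^\infty\left[G(u(\lambda))-G(u_c)\right]\cos(2\Upsilon\lambda)\,\dd\lambda\,,\qquad G(u)=\frac12\partial_z^2F\Big|_{z=0}\,,
\end{equation}
with $u(\lambda)$ from~\eqref{eq:homo} and $(E,J)$ those of the circular orbit. If $A\neq0$, then for small $z_0$ at least one of the two zeros of $W'$ is simple.

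\section{Melnikov amplitude and the horizon}\label{sec:amp}
The amplitude $A$ is an oscillatory integral which involves the free function $\Omega$, so we cannot evaluate it. We show instead that it cannot vanish identically if $\chi'(0)\neq0$.

We first continue $A$ across $r_I$. Let $\nu=2\Upsilon/\gamma$. The identity $(\operatorname{sech}^{2j})''=4j^2\operatorname{sech}^{2j}-2j(2j+1)\operatorname{sech}^{2j+2}$ gives by induction
\begin{equation}
\int_{-\infty}^\infty\operatorname{sech}^{2j+2}(v)\cos(\nu v)\,\dd v=\frac{\pi\nu}{\sinh(\pi\nu/2)}\,\frac{1}{(2j+1)!}\prod_{i=1}^j(\nu^2+4i^2)\,.
\end{equation}
Close to $r_I$, $|d|$ is smaller than the radius of convergence of $G=\sum_jG_j(u-u_c)^j$, and we may integrate~\eqref{eq:A} term by term. Using $(2j+1)!=4^jj!\,(3/2)_j$, we obtain
\begin{equation}\label{eq:AB}
A=\frac d\gamma\,\frac{\pi\nu}{\sinh(\pi\nu/2)}\,B\,,\qquad B=\sum_{j=0}^\infty G_{j+1}\frac{(1+\mu)_j(1-\mu)_j}{j!\,(3/2)_j}\,d^j\,,
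\end{equation}
where $(\cdot)_j$ is the Pochhammer symbol and
\begin{equation}\label{eq:mu}
\mu^2=-\frac{\nu^2}{4}=\frac{4(2u_c+u_3)}{d}\,.
\end{equation}
Cauchy's formula for $G_{j+1}$ turns the sum into a hypergeometric series, which is elementary~\cite[Eq.~15.4.16]{DLMF}:
\begin{equation}\label{eq:contour}
B=\frac1{2\pi i}\oint\frac{G(\zeta)\,\mathcal K}{(\zeta-u_c)^2}\,\dd\zeta\,,\qquad\mathcal K={}_2F_1\!\left(1+\mu,1-\mu;\tfrac32;X\right)=\frac{\sin2\mu\alpha}{\mu\sin2\alpha}\,,\qquad X=\sin^2\alpha=\frac{d}{\zeta-u_c}\,.
\end{equation}
The contour encircles the segment between $u_c$ and $u_3$.

The kernel is the product of $2\alpha/\sin2\alpha$ and an entire function of $\mu^2\alpha^2=(\mu^2X)(\alpha^2/X)$. Both $\alpha/\sin2\alpha$ and $\alpha^2/X$ are holomorphic for $X\notin[1,\infty)$, that is, for $\zeta$ off the segment. By~\eqref{eq:mu}, $\mu^2X$ is regular at $d=0$. Moreover $G$ is analytic for $0<u<u_+=1/r_+$. Therefore~\eqref{eq:contour} continues $B$ analytically in $r_c$ through $r_I$ and onwards, as long as $u_3<u_+$.

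Next we find where $u_3$ reaches the horizon. Let $\Omega_H=a/(2Mr_+)$ and $\eta=E-\Omega_HJ$, so that $\Pi(r_+)=2Mr_+\eta$. Evaluating~\eqref{eq:cubic} at $u_+$ gives
\begin{equation}\label{eq:x}
x:=u_+-u_3=\frac{4M^2u_+^2}{c_3(u_+-u_c)^2}\,\eta^2\,.
\end{equation}
For $r_c=r_I$, equation~\eqref{eq:cubic} shows that $R>0$, and so $\Pi\neq0$, on $[r_+,r_I)$. As $\Pi(r_I)>0$, we get $\eta>0$ for this orbit. On the other hand, $\eta\to-\infty$ for $r_c\to\infty$. So $\eta$ has a first zero $r_*>r_I$. This zero is simple, because $\dd\eta=(\Omega_c-\Omega_H)\,\dd J$ and $(\Omega_H-\Omega_c)J=E-\Omega_cJ>0$ at $r_*$. Thus $B$ is analytic up to $r_*$. As $r_c\uparrow r_*$, $r_*-r_c$ and $\sqrt x$ are both of exact order $\eta$.

For $r_c$ near $r_*$, $\mu$ is real and we take it positive. We deform the contour into a circle of small fixed radius $\rho$ about $u_c$, and the two sides of the cut from $u_c+\rho$ to $u_3$. This is allowed because the singularity of $\mathcal K$ at $u_3$ is an inverse square root. On the circle, $X$ stays away from $0$ and $1$, and $\zeta$ stays away from $u_+$. Its contribution $B_0$ is therefore analytic in a full neighborhood of $r_*$.

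On the two sides of the cut we have $\alpha=\pi/2\pm i\beta$ with $\cosh^2\beta=X$. The jump of $\mathcal K$ is $2i\sin(\pi\mu)\cosh(2\mu\beta)/(\mu\sinh2\beta)$. With $y=u_3-u$, so that $\tanh^2\beta=y/d$, we arrive at
\begin{equation}\label{eq:split}
B=B_0+\frac{\sin\pi\mu}{\pi\mu}\,I\,,\qquad I=\int_0^{d-\rho}G(u_3-y)\,\mathcal W(y,r_c)\,\frac{\dd y}{\sqrt y}\,,\qquad\mathcal W=\frac{\cosh2\mu\beta}{2\sqrt d\,(d-y)}\,.
\end{equation}
The weight $\mathcal W$ is positive and analytic on the closed range of integration.

It remains to find the behavior of $G$ near the horizon. Let $w=u_+-u=x+y$. Since $N^2>0$ outside the horizon, equation~\eqref{eq:frame} forces $\Omega=\Omega_0=\Omega_H$ on it. Hence $\xi=(\Omega_H-\Omega)/w$ is analytic, and the second term of $N^2$ is $\mathcal O(w^2)$. Using $\Delta/w\to(r_+-r_-)r_+^2$ and $\mathcal A\to4M^2r_+^2$, we find $N=\sqrt w\,\hat N$, where $\hat N(w,z)$ is positive and analytic, with
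\begin{equation}
\hat N(0,z)=\frac{\sqrt{(r_+-r_-)(r_+^2+a^2z^2)}}{2M}\,.
\end{equation}
This limit is the same for all admissible frames. We can now write
\begin{equation}
\varepsilon=\frac{\sigma+\sqrt w\,\xi J}{\hat N}\,,\qquad\sigma=\frac{\eta}{\sqrt w}\,.
\end{equation}
It follows that $G=\mathcal G(\sigma,\sqrt w,r_c)$ with a function $\mathcal G$ which is analytic in all three arguments, and that
\begin{equation}
b:=\partial_\sigma\mathcal G(0,0,r_*)=\frac{\chi'(0)}2\,\partial_z^2\frac{r_+^2+a^2z^2}{\hat N(0,z)}\bigg|_{z=0}=\frac{Ma^2\chi'(0)}{r_+\sqrt{r_+-r_-}}\,.
\end{equation}

By~\eqref{eq:x}, $\sigma\le\eta/\sqrt x$ is bounded on the range of integration. Also $\sqrt w-\sqrt y\le\sqrt x=\mathcal O(\eta)$ and $\sigma\sqrt w=\eta$. Taylor's theorem therefore gives, uniformly in $y$,
\begin{equation}
G=\mathcal G(0,\sqrt y,r_*)+b\sigma+\mathcal O(\eta+\sigma^2)\,.
\end{equation}
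The terms containing $\sigma$ are integrated with the help of
\begin{equation}
\int_0^{d-\rho}\frac{\sigma\,\dd y}{\sqrt y}=2\eta\operatorname{arsinh}\sqrt{\frac{d-\rho}{x}}=2\eta\ln\frac1\eta+\mathcal O(\eta)\,,\qquad\int_0^\infty\frac{\sigma^2\,\dd y}{\sqrt y}=\frac{\pi\eta^2}{\sqrt x}=\mathcal O(\eta)\,.
\end{equation}
In the term $b\sigma$ we may replace $\mathcal W$ by $\mathcal W(0,r_*)$, since the difference is $\mathcal O(y+\eta)$ and $\sigma y\le\eta\sqrt y$. In the first term, replacing $r_c$ by $r_*$ in the weight and in the upper limit costs $\mathcal O(\eta)$. Altogether, with a finite constant $I_*$,
\begin{equation}\label{eq:log}
I=I_*+2b\,\mathcal W(0,r_*)\,\eta\ln\frac1\eta+\mathcal O(\eta)\,.
\end{equation}

Suppose now that $A$ vanishes on an interval just below $r_I$. Then $B$ vanishes up to $r_*$. The function $\mu$ is analytic for $r_c>r_I$ and diverges at $r_I$, so $\sin\pi\mu\not\equiv0$. By~\eqref{eq:split}, $I=-\pi\mu B_0/\sin\pi\mu$ extends meromorphically across $r_*$. Having a finite limit there, it is analytic, so that $I-I_*=\mathcal O(\eta)$. This contradicts~\eqref{eq:log} if $b\neq0$.

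Hence, for $\chi'(0)\neq0$, there is a compact interval of radii below $r_I$ on which $A\neq0$. We fix $z_0$ so small that the right-hand side of~\eqref{eq:Wpp} is non-zero throughout this interval. This gives a compact arc in the $(E,J)$ plane on which Melnikov's theorem applies. By compactness, there are $\ell_0>0$ and a connected open neighborhood $\mathcal V$ of the arc such that a hyperbolic periodic orbit with a transverse homoclinic orbit exists for all $(E,J)\in\mathcal V$ and $0<|\ell|<\ell_0$.

\section{Stationary kinetic gas in a rotating dispersion relation}\label{sec:stat}
Let $0<|\ell|<\ell_0$. Let $\phi$ be a stationary analytic solution of the Liouville equation on a connected open part of the mass shell, which is invariant under $\partial_t$ and $\partial_\varphi$ and contains the periodic and homoclinic orbits just found.

We first assume that $\phi$ is axially symmetric, and use a classical argument~\cite{Moser}. At fixed $(E,J)\in\mathcal V$, $\phi$ is an invariant function of the Poincar\'e map of the periodic orbit. By continuity it is constant on the unstable manifold. Since the homoclinic intersection is transverse, the inclination lemma~\cite{GH} shows that infinitely many distinct arcs of this manifold accumulate on the local unstable manifold. On each short analytic segment crossing the latter, $\phi$ thus takes the same value at an accumulating sequence of points. So $\phi$ is constant on an open part of the section. By analyticity it is constant on the connected regular part of the level set of $(E,J)$ which contains the periodic orbit. Varying $(E,J)$, we obtain
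\begin{equation}\label{eq:dep}
\dd\phi\wedge\dd E\wedge\dd J=0
\end{equation}
on an open set, and hence everywhere.

Axial symmetry is in fact automatic. Consider a Fourier mode $\phi_ne^{in\varphi}$ of $\phi$ with $n\neq0$. It solves the Liouville equation, and so does the axially symmetric analytic function $|\phi_n|^2$. On the periodic orbit we must have $\phi_n(e^{in\,\delta\varphi}-1)=0$, where $\delta\varphi(E,J)$ is the azimuthal advance per period. For $\ell=0$ and $z_0\to0$, this advance is given by the ratio of the orbital and vertical frequencies~\cite{OKF},
\begin{equation}
\delta\varphi=2\pi\left(1-\frac{4a\sqrt M}{r_c^{3/2}}+\frac{3a^2}{r_c^2}\right)^{-1/2}.
\end{equation}
The bracket has the derivative $6ar_c^{-3}(\sqrt{Mr_c}-a)>0$. If $z_0$ and $\ell_0$ are chosen small enough, $\delta\varphi$ therefore differs at the two ends of our arc, and is a non-constant analytic function on $\mathcal V$. So $\phi_n$ vanishes on the periodic orbit for a dense set of $(E,J)$. Since $|\phi_n|^2$ is constant on the level sets near that orbit, $\phi_n$ vanishes on an open set, and hence everywhere. We have proved:

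\begin{theorem}\label{thm:chaos}
Let $0<|a|<M$, let $Z$ be admissible, and let $\chi'(0)\neq0$. For all sufficiently small $\ell\neq0$, the dispersion relation~\eqref{eq:class} has, for an open set of $(E,J)$, a hyperbolic periodic orbit of the reduced motion with a transverse homoclinic orbit. Every stationary analytic gas on a domain as above is axially symmetric and satisfies~\eqref{eq:dep}.
\end{theorem}

The motion near these orbits is chaotic by the Smale--Birkhoff theorem~\cite{GH}. Some condition on $\chi$ is necessary. For $\chi=\varepsilon^2$ and the Carter observers one has $F=\Pi^2/\Delta$, and without a remainder term the equations still separate.

We finally return to the $\kappa$-Poincar\'e model. By~\eqref{eq:kappaexp} it has $\chi'(0)=-1$. Its massive phase space
\begin{equation}
\mathcal P=\{r>r_+,\ 0<\vartheta<\pi,\ \varepsilon>0,\ H_\ell<0\}
\end{equation}
is connected, since its fibers are given by $\varepsilon>0$ and $k<|e^{\ell\varepsilon}-1|/|\ell|$. For any $\ell\neq0$, the scaling property of section~\ref{sec:mdr} makes Theorem~\ref{thm:chaos} applicable to all masses $0<m<\ell_0/|\ell|$. Its conclusions thus hold on an open subset of $\mathcal P$, and by analyticity on all of $\mathcal P$. No smallness assumption remains:

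\begin{theorem}\label{thm:kappa}
Let $0<|a|<M$, let $Z$ be admissible, and let $\ell\neq0$ be arbitrary. Every stationary solution of the Liouville equation for the Hamiltonian~\eqref{eq:kappa} which is analytic on $\mathcal P$ satisfies
\begin{equation}
\partial_\varphi\phi=0\,,\qquad\dd\phi\wedge\dd E\wedge\dd J\wedge\dd H_\ell=0\,.
\end{equation}
Thus $\phi=\phi(E,J,H_\ell)$ locally, wherever these three functions are independent. In particular, there is no analytic Carter constant.
\end{theorem}

Conversely, every function of these three variables is a stationary solution. Both $a\neq0$ and $\ell\neq0$ are needed. For $\ell=0$ the Carter constant is a fourth variable, and for $a=0$ with the static frame so is $L^2$.

The theorem restricts the local velocity distribution. The Hamiltonian depends on $p_r$ and $p_\vartheta$ only through $\Delta p_r^2+p_\vartheta^2$. Rotations of the pair $(\sqrt\Delta\,p_r,p_\vartheta)$ therefore preserve $E$, $J$ and $H_\ell$, and by Theorem~\ref{thm:kappa} they also preserve $\phi$. Whenever its moments exist, an analytic stationary gas thus has equal radial and polar momentum dispersions at every point. In GR the dependence on $Q$ allows these to differ.

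\section{Conclusion}\label{sec:conclusion}
We have extended the classification of~\cite{Hohmann} in the two directions proposed there. For analytic spherical MDRs we dropped all symmetry assumptions on the gas and characterized when every gas relaxes. Relaxation holds for all isotropic modifications of Schwarzschild spacetime in the class~\eqref{eq:hyp}, however strong. For the rotating $\kappa$-Poincar\'e model we showed that the Carter constant is destroyed, and that no admissible choice of the preferred frame can restore it. Analytic stationary gases then depend on three variables instead of four.

Several questions remain open. Our rotating results do not cover extremal spin, frames with radial or polar velocity, or modifications with $\chi'(0)=0$. They classify analytic distribution functions only; merely smooth ones may make use of unbound orbits or surviving invariant tori. We have also not estimated the rate of relaxation or the width of the chaotic layer, both of which would be needed to compare these effects with observations.

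\end{document}
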